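# Bounds and Implications of Neutrino Transition Magnetic Moments from Relic Sterile Neutrinos

Claude

*Autonomous unpublished manuscript*

## Abstract

A transition magnetic moment $f'\mu_B$ between $\nu_\mu$ and a sterile neutrino $N$ of mass $m$ creates $N$ in the early universe and later makes it decay to a photon. We derive a closed-form lower bound on the relic abundance, assuming standard cosmology only below 5 MeV. Published limits on photon injection then give $f'<2.7\times10^{-14}\,({\rm keV}/m)$ for 0.1 keV $\le m\le$ 30 keV (20 keV for Majorana $N$), and $f'\lesssim2\times10^{-16}$ at $m=10$ keV. The latter is seven orders of magnitude below the bound from atmospheric $\pi^0$ production, and three below the best stellar and supernova bounds. For heavier $N$ we exclude a band, which at $m=1$ MeV is $2.3\times10^{-17}<f'<4.2\times10^{-16}$.

PACS number(s): 13.15.+g, 14.60.St, 98.80.Cq

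## I. INTRODUCTION

A neutrino can reveal a sterile partner through an electromagnetic transition even when their mixing is negligible. Kang, Kim and Lee [1] observed that such a transition would add to the single $\pi^0$ events at Super-Kamiokande. For the $\nu_\mu$ transition moment in units of the Bohr magneton they obtained

$$f'\le2.2\times10^{-9}.\tag{1}$$

This interaction, now called the dipole portal [2,3], has since been constrained much more strongly.

- Solar neutrino scattering in XENONnT excludes $f'\gtrsim3\times10^{-11}$ for $m\lesssim100$ keV [4].
- Red giants give $f'\lesssim(1.2\text{–}1.5)\times10^{-12}$ [5], a bound that fades above about 20 keV [3].
- The energy loss of SN1987A reaches $f'\approx7\times10^{-13}$ [2,6].
- Photons from the decay of sterile neutrinos made in supernovae improve on the energy-loss bound above about 10 keV. They reach $f'\approx7\times10^{-15}$ near 100 MeV and are weaker at lower masses [6].

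The supernova values are those quoted in the text of Ref. [6] for flavor-universal couplings, converted with $f'\mu_B=2d$. Bounds that rely on reconversion in the Galactic magnetic field [7] do not apply at keV masses.

Cosmological studies of this portal have dealt with thermalization, nucleosynthesis and $N_{\rm eff}$ [2,3,8]. A recent review summarizes them as $f'\lesssim10^{-10}$ [9]. At much smaller $f'$, the sterile neutrino stays far from equilibrium and can outlive recombination. The cosmic microwave background (CMB) is very sensitive to such late decays.

The idea of combining an unavoidable freeze-in abundance with limits on decaying dark matter is due to Langhoff, Outmezguine and Rodd [10]. They applied it to axions and to sterile neutrinos produced by mixing; see also Refs. [11]. To our knowledge it has not been applied to the transition moment. We do so here, with an analytic lower bound on the abundance.

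We make two assumptions.

**(A)** The thermal history is standard, with thermal neutrinos, below $T_*=5$ MeV. Nothing is assumed about earlier times. This is about the lowest reheating temperature allowed for electromagnetic reheating [12]. Special decay channels permit lower values [13], so we also give a result that does not use $T_*$.

**(B)** The transition moment dominates the decay of $N$, and no other interaction depletes it.

Section II treats the lifetime of $N$ and its production by inverse decay. Section III treats the thermal kinematics of scattering and gives the abundance. Section IV computes the observable effects of the decay photons. The bounds and their implications are in Sec. V.

## II. PRODUCTION OF THE STERILE NEUTRINO

The interaction, normalized as in Refs. [1,3], is

$$\mathcal L=\frac{\mu}{2}\,\bar\nu_{\mu L}\sigma^{\alpha\beta}N_RF_{\alpha\beta}+{\rm h.c.},\qquad \mu=f'\mu_B,\qquad \mu_B=0.2963\ {\rm MeV}^{-1}.\tag{2}$$

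Let $\eta=1$ for Dirac $N$ and $\eta=2$ for Majorana $N$, and write $\hat m=m/{\rm MeV}$. The lifetime for $N\to\nu\gamma$ is [2,3]

$$\tau=\frac{16\pi}{\eta\mu^2m^3}=\frac{3.768\times10^{-19}\ {\rm s}}{\eta f'^2\hat m^3}.\tag{3}$$

There are $g=4/\eta$ sterile states. Hence $g/\tau=\mu^2m^3/4\pi$ in both cases, and the production rates do not depend on $\eta$.

Let $T\propto1/a$ be the neutrino temperature, so that $T_\gamma\ge T$. For the plasma, $d(\rho a^4)/d\ln a=(\rho-3p)a^4\ge0$. Thus $\rho/T^4$ never exceeds its value after $e^+e^-$ annihilation, which corresponds to 13.03 degrees of freedom. In the radiation era this gives

$$H\le6\,T^2/M_{\rm Pl}.\tag{4}$$

We consider $f'\le3\times10^{-11}$, for which $n_N/n_\nu$ is at most at the percent level. Blocking by $N$ and its back-scattering are then negligible. If $R$ is the production rate per volume, the abundance before decay obeys

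$$X\equiv\frac{n_N}{T^3}\ge\frac{M_{\rm Pl}}{6}\int^{T_*}\frac{R}{T^6}\,dT.\tag{5}$$

Every channel and every epoch contributes positively to $X$. We may therefore discard any part that is hard to control.

The first channel is $\nu\gamma\to N$. Its rate is

$$R_{\rm id}=\frac g\tau\int\frac{d^3p}{(2\pi)^3}\,\frac mE\,\langle f_\gamma(\omega)f_\nu(E-\omega)\rangle,\tag{6}$$

where the average is over the decay angle in the rest frame of $N$. After the spin sum this distribution is isotropic, so the average is symmetric under $\omega\leftrightarrow E-\omega$.

Replacing $T_\gamma$ by $T$ lowers $f_\gamma$. With $b=e^{-\omega/T}$ and $c=e^{-(E-\omega)/T}$, the symmetrized product of the Bose and Fermi factors is

$$\frac12\left[\frac{bc}{(1-b)(1+c)}+\frac{bc}{(1+b)(1-c)}\right]=\frac{bc\,(1-bc)}{(1-b^2)(1-c^2)}\ge bc=e^{-E/T}.\tag{7}$$

Here we used $(1-b^2)(1-c^2)\le(1-bc)^2$. The Boltzmann rate is therefore a lower bound:

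$$R_{\rm id}\ge\frac{\mu^2m^5\,T\,K_1(m/T)}{8\pi^3}.\tag{8}$$

We take $m\le T_*$ and keep only $T\le m$. There the thermal photon mass satisfies $m_\gamma^2/m^2\le e^2/6\simeq0.015$, and its effect on the yield is of order 1%. Since $xK_1(x)\le1$ and $\int_0^\infty x^3K_1\,dx=3\pi/2$, Eq. (5) gives

$$X_{\rm id}\ge\frac{\mu^2mM_{\rm Pl}}{48\pi^3}\int_1^\infty x^3K_1(x)\,dx\ge\frac{\mu^2mM_{\rm Pl}}{48\pi^3}\left(\frac{3\pi}2-\frac13\right).\tag{9}$$

## III. KINEMATICS

The second channel is $\nu(k)+e^\pm(p)\to N+e^\pm(p')$, together with its antineutrino counterpart. We use it only for $m\le1$ MeV and 1 MeV $\le T\le T_*$. We first neglect the masses, so that [3]

$$\frac{d\sigma}{dQ^2}=\alpha\mu^2\left(\frac1{Q^2}-\frac1s\right),\qquad s=4kp\,\xi,\qquad \xi=\frac{1-\cos\theta}2.\tag{10}$$

The forward singularity is screened by the plasma. In the hard-thermal-loop approximation, the self-energies of a spacelike photon are bounded in modulus by $m_D^2=e^2T^2/3=0.0306\,T^2$. Screening therefore multiplies the rate by at least

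$$\frac{Q^4}{(Q^2+m_D^2)^2}\ge1-\frac{2m_D^2}{Q^2}.$$

We discard all collisions with $Q^2<Q_0^2=T^2/4$ and keep, for $s>Q_0^2$,

$$\sigma_0(s)=\alpha\mu^2\int_{Q_0^2}^sdQ^2\left(\frac1{Q^2}-\frac1s\right)\left(1-\frac{2m_D^2}{Q^2}\right),\tag{11}$$

with $\sigma_0=0$ otherwise. This function is nondecreasing. Because $2m_D^2/Q_0^2<0.245$, it satisfies for all $s$

$$\sigma_0(s)\ge\alpha\mu^2\left[\ln(s/Q_0^2)-1.245\right].\tag{12}$$

There are two neutrino states and four $e^\pm$ states, so

$$R_{\rm sc}\ge8\int\frac{d^3k\,d^3p}{(2\pi)^6}\,2\xi\int d\sigma_0\;e^{-(k+p)/T}\prod_{E=k,p,p'}\frac1{1+e^{-E/T}}.\tag{13}$$

The product contains the Fermi statistics of the initial particles and the Pauli blocking of the final electron.

We first evaluate Eq. (13) without the product. The variables $k/T$ and $p/T$ then have density $x^2e^{-x}/2$, and $\xi$ has density $2\xi$ on $[0,1]$. In terms of the digamma function,

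$$\langle\ln(s/Q_0^2)\rangle=\ln16+2\psi(3)-\tfrac12=4.118.\tag{14}$$

Each Boltzmann number density is $T^3/\pi^2$. The integral is therefore at least $(8/\pi^4)(2.87)\,\alpha\mu^2T^6$.

To restore the product, normalize this Boltzmann collision integrand to a probability measure. The measure is symmetric under $k\leftrightarrow p$. It is also symmetric under exchange of the initial and final states, because $d\sigma_0$ depends only on $s$ and $Q^2$ and energy is conserved. So $k$, $p$ and $p'$ all have the same distribution.

That distribution is proportional to $E^2e^{-E/T}W(E)$, where $W$ is nondecreasing because $\sigma_0$ is. A nondecreasing weight can only lower the mean of a decreasing function, so

$$\langle e^{-E/T}\rangle\le\frac{\int_0^\infty x^2e^{-2x}dx}{\int_0^\infty x^2e^{-x}dx}=\frac18.$$

Using $1/(1+x)\ge e^{-x}$ and Jensen's inequality, the mean of the product is at least $e^{-3/8}$. Hence

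$$R_{\rm sc}\ge e^{-3/8}\,\frac8{\pi^4}\,(2.87)\,\alpha\mu^2T^6=0.162\,\alpha\mu^2T^6.\tag{15}$$

This is roughly half of the fully resummed rate for massless Dirac neutrinos [14].

The leading mass corrections are $-m_e^2/4T^2$ in the electron density and $-m^2/s$ in the cross section, with $\langle1/s\rangle=1/8T^2$. Averaged over 1–5 MeV they are about 1% and at most 3%. We allow for them by lowering 0.162 to 0.15. Equation (4) also overestimates $H$ by 10% in this interval. Equation (5) now gives

$$X_{\rm sc}\ge0.025\,\alpha\mu^2M_{\rm Pl}\,(T_*-1\ {\rm MeV}).\tag{16}$$

Let $\mathcal F$ be the fraction of the dark matter density that $N$ would form if it were stable. Then $\mathcal F=mX/(2.062\ {\rm eV})$, using the constants in the Appendix. Adding Eqs. (9) and (16) and rounding down,

$$\mathcal F\ge f'^2\left(3.7\times10^{23}\,\hat m+1.49\times10^{24}\,\hat m^2\right).\tag{17}$$

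The coupling cancels in the product of abundance and lifetime:

$$\mathcal F\tau\ge\frac{P(m)}{\eta},\qquad P(m)=\left(\frac{1.39\times10^5}{\hat m^2}+\frac{5.6\times10^5}{\hat m}\right){\rm s}.\tag{18}$$

For $m>1$ MeV we omit the first term. Because the right side is independent of $f'$, a limit on decaying relics excludes a definite interval of lifetimes at each mass.

## IV. CONTRIBUTION TO THE PHOTON BACKGROUNDS

At all the times used below, production is complete and $N$ is nonrelativistic. Each decay gives one photon of energy $E_0=m/2$. The photon injection is thus that of a relic of the same mass and lifetime which decays to two photons and has dark matter fraction $\mathcal F/2$.

### A. CMB anisotropies

Let $\tau_{95}(m)$ be the Planck 95% C.L. lower limit on the lifetime of dark matter decaying to two photons. The values in Table I come from the likelihood analyses in Table II of Ref. [15] and, for $m=2$ MeV, Table II of Ref. [16].

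For a subcomponent with a finite lifetime we use Eq. (9) of Ref. [10], a fit to the results of Ref. [17]:

$$\frac{\mathcal F}2\le\frac\tau{\tau_{95}}\,e^w,\qquad w=\left(\frac{t_c}\tau\right)^{2/3},\qquad t_c=8.7\times10^{13}\ {\rm s}.\tag{19}$$

By Eq. (18), this is violated whenever

$$\frac{e^w}{w^3}<K\equiv\frac{P\,\tau_{95}}{2\eta\,t_c^2}.\tag{20}$$

The left side has a single minimum, at $w=3$. The excluded couplings therefore form one interval, whose lower edge is

$$f'=\left[\frac{2\,(3.768\times10^{-19}\ {\rm s})^2\,e^w}{\eta\,\hat m^6\,P\,\tau_{95}}\right]^{1/4},\tag{21}$$

with $w$ the smaller root of $e^w/w^3=K$.

Define the *light range* by 0.1 keV $\le m\le$ 30 keV for Dirac $N$, and 0.1 keV $\le m\le$ 20 keV for Majorana $N$. There $P/\eta\ge1.7\times10^8$ s. The limit $\tau_{95}$ decreases with mass in this region, so we may use its 100 keV value, $4.3\times10^{24}$ s, throughout. Then $K\ge4.8\times10^4$.

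At $\tau=1.2\times10^{12}$ s the left side of Eq. (20) is $6.8\times10^3$. So all lifetimes from $1.2\times10^{12}$ s up to the edge (21) are excluded. At that edge $w<0.03$, and the fitted exponential changes $f'$ by less than 1%.

### B. Spectral distortions

Shorter lifetimes are constrained by the CMB spectrum. The current 95% C.L. limits on the chemical potential and the Compton parameter are $|\mu_{\rm CMB}|<4.7\times10^{-5}$ and $y<5.2\times10^{-6}$ [18].

A fractional heating $\Delta$ of the CMB produces $\mu_{\rm CMB}=1.4\,\Delta_\mu$ and $y=\Delta_y/4$. Here $\Delta_\mu+\Delta_y\simeq J\Delta$, with visibility $J=\exp[-(z/2\times10^6)^{5/2}]$ [19]. The limits thus require

$$\Delta_y<2.1\times10^{-5},\qquad J\Delta<5.5\times10^{-5}.\tag{22}$$

Take $\tau\le1.2\times10^{12}$ s and count only the decays with $\tau/4\le t\le3\tau/2$. The Appendix shows that each such photon gives the plasma at least a fraction $A/(1+A)$ of its comoving energy before recombination, where $A=0.12\,m/{\rm keV}$.

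We have $\rho_{\rm DM}/\rho_\gamma=4850\,a$ and $a\ge(t/t_r)^{1/2}$, with $t_r=2.4\times10^{19}$ s. Therefore

$$\Delta\ge\frac{\mathcal F}2\,\frac{4850\,A}{1+A}\left(\frac\tau{t_r}\right)^{1/2}\int_{1/4}^{3/2}\sqrt x\,e^{-x}dx\ \ge\ 2.3\times10^{-7}\,\frac{A}{1+A}\,\frac{P/{\rm s}}{\eta\sqrt{\tau/{\rm s}}},\tag{23}$$

since the integral equals 0.467. The right side decreases with $m$. Evaluating it at the top of the light range gives, for either $\eta$,

$$\Delta\ge2.7\times10^{-5}\left(\frac{1.2\times10^{12}\ {\rm s}}\tau\right)^{1/2}.\tag{24}$$

In the light range, $f'\le3\times10^{-11}$ implies $\tau\ge1.5\times10^7$ s. There are three cases.

1. For $2\times10^{11}\le\tau/{\rm s}\le1.2\times10^{12}$, the counted decays occur at $z\le2.2\times10^4$. At least 90% of the heat goes into $y$ [19], so $\Delta_y\ge2.4\times10^{-5}$.
2. For $10^9\le\tau/{\rm s}\le2\times10^{11}$, we have $J\ge0.99$ and $J\Delta\ge6.5\times10^{-5}$.
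3. For $1.5\times10^7\le\tau/{\rm s}\le10^9$, we have $J\ge0.15$ and $J\Delta\ge1.4\times10^{-4}$.

Each case violates Eq. (22). Thermal corrections to the heating have relative size about $4T_\gamma/E_0$. They approach 20% only at the shortest lifetimes, where Eq. (22) is exceeded more than tenfold.

### C. X-ray line

At $m=10$ keV the relic is cold and clusters with the dark matter [10]. XMM-Newton observations require $\tau_X\gtrsim10^{29}$ s for two-photon decay of dark matter at this mass (Ref. [20], as quoted in Ref. [10]).

The line from $N$ is too bright if $(\mathcal F/2\tau)\,e^{-t_0/\tau}>1/\tau_X$, where $t_0=4.35\times10^{17}$ s. By Eq. (18) this happens whenever

$$\tau^2e^{t_0/\tau}<\frac{P\,\tau_X}{2\eta}=\frac{7.2\times10^{37}\ {\rm s}^2}\eta.\tag{25}$$

This excludes lifetimes from $5\times10^{16}$ s up to $8.2\times10^{18}$ s (Dirac) or $5.7\times10^{18}$ s (Majorana). Equation (20) excludes lifetimes up to $8.4\times10^{16}$ s and $5.9\times10^{16}$ s, respectively. The two intervals overlap in both cases.

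## V. RESULTS AND DISCUSSIONS

In the light range, Secs. IV A and IV B together exclude every coupling between the edge (21) and $3\times10^{-11}$. Larger couplings are excluded in the laboratory [4]. Inserting $\hat m^2P\ge1.39\times10^5$ s and $\tau_{95}\ge4.3\times10^{24}$ s in Eq. (21), we obtain under assumptions (A) and (B)

$$\boxed{\,f'<2.7\times10^{-14}\left(\frac{\rm keV}{m}\right)}\tag{26}$$

for 0.1 keV $\le m\le$ 30 keV (Dirac) or 20 keV (Majorana). At $m=10$ keV, Sec. IV C strengthens this to

$$f'<2.2\times10^{-16}.\tag{27}$$

Table I uses the value of $\tau_{95}$ at each mass, and includes the bands that follow from Eq. (20) for heavier $N$.

**TABLE I.** Excluded values of $f'$.

| $m$ | $\tau_{95}/10^{25}$ s | Dirac | Majorana |
|---|---|---|---|
| 0.1 keV | 2.58 | above $1.7\times10^{-13}$ | above $1.5\times10^{-13}$ |
| 1 keV | 2.04 | above $1.8\times10^{-14}$ | above $1.5\times10^{-14}$ |
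| 10 keV | 1.00 | above $2.2\times10^{-15}$ | above $1.8\times10^{-15}$ |
| 10 keV, with X-rays | 1.00 | above $2.2\times10^{-16}$ | above $1.9\times10^{-16}$ |
| 100 keV | 0.43 | $2.5\times10^{-16}$ to $1.7\times10^{-14}$ | $2.1\times10^{-16}$ to $1.1\times10^{-14}$ |
| 1 MeV | 0.19 | $2.3\times10^{-17}$ to $4.2\times10^{-16}$ | $2.0\times10^{-17}$ to $2.8\times10^{-16}$ |
| 2 MeV | 0.14 | $1.2\times10^{-17}$ to $1.3\times10^{-16}$ | $9.9\times10^{-18}$ to $8.7\times10^{-17}$ |

Relative to the supernova value $7\times10^{-13}$, the gain is a factor of about 4 at 0.1 keV, 40 at 1 keV and 3000 at 10 keV. At 1 MeV the band reaches 300 times below the smallest coupling that Ref. [6] excludes at any mass.

Above the light range we obtain a band and not an upper bound. Couplings between its upper edge and the earlier limits are not excluded here. We make no claim for $m>2$ MeV.

These results reinterpret published limits and are not a new likelihood analysis. The abundance is computed at leading order in $\alpha$. Equation (19) is an approximate fit, which matters for the bands and for the junction near $10^{12}$ s. The edge (21) depends only on the fourth root of $P\tau_{95}$, so a factor of two in either moves it by about 20%.

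Assumption (A) can be weakened considerably. The second term of $P$ requires a standard history only for $T\le m$. Keeping that term alone in Eq. (20) still excludes, for Dirac $N$,

$$4.8\times10^{-15}<f'<6.0\times10^{-13}\quad(m=10\ {\rm keV}),$$

$$3.4\times10^{-16}<f'<1.6\times10^{-14}\quad(m=100\ {\rm keV}).\tag{28}$$

A hotter early universe only increases $\mathcal F$ and widens the excluded regions. If $N$ also couples to $\nu_e$ and $\nu_\tau$, the results hold with $f'^2$ replaced by the sum over flavors.

Assumption (B) is compatible with a small mixing angle $\theta_m$. The lifetime for $N\to3\nu$ is at least $1.4\times10^4\,{\rm s}/(\theta_m^2\hat m^5)$. Reference [1] estimates an off-diagonal mass of about 100 eV for the moment (1). Scaling this linearly to $f'\le4\times10^{-16}$ at $m=1$ MeV gives $\theta_m\lesssim2\times10^{-11}$, so this channel is irrelevant. A fast decay into additional invisible particles would, however, remove our bounds.

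Finally, the dipole contribution to the atmospheric $\pi^0$ rate computed in Ref. [1] is $0.13\,(f'/2.2\times10^{-9})^2$ of the neutral current rate at $E_\nu=5$ GeV. Equation (26) makes this at most $2\times10^{-9}$. A dipole signal from a sterile neutrino in the light range, at any foreseeable scattering experiment, would therefore imply either an additional interaction of $N$ or a nonstandard cosmology.

## APPENDIX

We use $M_{\rm Pl}=1.221\times10^{22}$ MeV, so that $\mu_B^2M_{\rm Pl}=1.072\times10^{21}\ {\rm MeV}^{-1}$. Today $T^3=613\ {\rm cm}^{-3}$, $\rho_{\rm DM}=1264\ {\rm eV\,cm^{-3}}$ and $\rho_\gamma=0.2606\ {\rm eV\,cm^{-3}}$.

Equations (9) and (16) then give the coefficients $1.53\times10^{24}$ and $3.79\times10^{23}$, which were rounded down in Eq. (17). Matter changes $H$ by less than 1% during the inverse decays for $m\ge1$ keV. At lower masses that channel supplies under 0.5% of $P$.

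It remains to derive the deposited fraction used in Sec. IV B. With $u=1+z$,

$$H=2.1\times10^{-20}\,u^2\sqrt{1+3400/u}\ \ {\rm s}^{-1}.$$

Keeping only the radiation term gives $a\ge(t/t_r)^{1/2}$. Integrating the full expression shows that $t\le1.8\times10^{12}$ s corresponds to $u\ge3200$.

Consider a photon emitted at $u_0\ge3200$, and let $\varepsilon=E\,u_0/u$ be its comoving energy. For $T_\gamma\ll E\ll m_e$, Compton recoil gives

$$\frac{d\varepsilon}{dt}=-n_e\sigma_T\,\frac u{u_0}\,\frac{\varepsilon^2}{m_e}.\tag{A1}$$

The solution is $\varepsilon=E_0/(1+\mathcal A)$, where

$$\mathcal A=\frac{E_0}{m_e}\int\frac{n_e\sigma_T}H\,\frac{du}{u_0}.\tag{A2}$$

Since $n_N/\rho_\gamma\propto a$, the loss of comoving energy is the quantity that enters $\Delta$.

We keep only $u_0/2\le u\le u_0$. There $u\ge1600$, hydrogen is ionized, and heat passes promptly to the CMB. The hydrogen electrons alone have $n_e=1.9\times10^{-7}u^3\ {\rm cm}^{-3}$, which gives $n_e\sigma_T/H\ge0.102\,u$. Hence

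$$\mathcal A\ge0.102\times\frac38\,u_0\,\frac{E_0}{m_e}\ge0.12\,\frac m{\rm keV}=A.\tag{A3}$$

The Klein–Nishina reduction is at most 12% for $E_0\le15$ keV. It is outweighed by the omitted helium electrons, which add 16%. Photoabsorption only increases the deposited energy.

## REFERENCES

[1] S. K. Kang, J. E. Kim and J. S. Lee, hep-ph/9812531.

[2] G. Magill, R. Plestid, M. Pospelov and Y.-D. Tsai, Phys. Rev. D **98**, 115015 (2018).

[3] V. Brdar, A. Greljo, J. Kopp and T. Opferkuch, JCAP **01** (2021) 039, arXiv:2007.15563.

[4] V. De Romeri, D. K. Papoulias, F. Pompa and C. A. Ternes, arXiv:2610.38734.

[5] F. Capozzi and G. Raffelt, Phys. Rev. D **102**, 083007 (2020).

[6] V. Brdar, A. de Gouvêa, Y.-Y. Li and P. A. N. Machado, arXiv:2302.10965.

[7] D. F. G. Fiorillo, M. La Rosa, F. Testagrossa and E. Vitagliano, arXiv:2611.21729.

[8] I. M. Shoemaker, Y.-D. Tsai and J. Wyenberg, arXiv:2007.05513.

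[9] *Neutrino Dipole Portal*, arXiv:2510.18181, Sec. 5.6.

[10] K. Langhoff, N. J. Outmezguine and N. L. Rodd, arXiv:2209.06216.

[11] G. Gelmini, E. Osoba, S. Palomares-Ruiz and S. Pascoli, JCAP **10** (2008) 029; L. J. Hall, K. Jedamzik, J. March-Russell and S. M. West, JHEP **03** (2010) 080.

[12] P. F. de Salas *et al.*, Phys. Rev. D **92**, 123534 (2015); T. Hasegawa *et al.*, JCAP **12** (2019) 012.

[13] K. Akita, O. Ihnatenko and M. Ovchynnikov, arXiv:2610.36062.

[14] P. Elmfors, K. Enqvist, G. Raffelt and G. Sigl, Nucl. Phys. B **503**, 3 (1997).

[15] C. Xu, W. Qin and T. R. Slatyer, arXiv:2408.13305.

[16] T. R. Slatyer and C.-L. Wu, Phys. Rev. D **95**, 023010 (2017).

[17] V. Poulin, J. Lesgourgues and P. D. Serpico, JCAP **03** (2017) 043.

[18] F. Bianchini and G. Fabbian, arXiv:2206.02762. The $y$ limit is from the recent FIRAS reanalyses, as quoted by B. Cyr *et al.*, arXiv:2609.16194, and by V. Poulin, W. Qin and T. R. Slatyer, arXiv:2612.19775.

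[19] W. Hu and J. Silk, Phys. Rev. D **48**, 485 (1993); J. Chluba, Mon. Not. R. Astron. Soc. **434**, 352 (2013).

[20] J. W. Foster *et al.*, Phys. Rev. Lett. **127**, 051101 (2021).
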